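\documentclass{extarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\mathchardef\mhyphen="2D
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Amod}{A\mhyphen mod}
\newcommand{\Ainj}{A\mhyphen mod^{\mathrm{II}}_{inj}}
\newcommand{\Aproj}{A\mhyphen mod^{\mathrm{II}}_{proj}}
\newcommand{\DII}{D^{\mathrm{II}}_c(A\mhyphen mod)}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\title{A Direct Approach to the Injective Guan-Lazarev Model Structure and Curved Koszul Triality}
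\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoyer and Rasmussen showed that the curved differential graded modules over a curved differential graded algebra $A$ carry an injective model structure which presents the twisted derived category and is Quillen equivalent to contramodules over the extended bar construction of $A$. We give a short, direct proof. The model structure comes from the small object argument, and the Quillen equivalence from two contracting homotopies, which we obtain using the universal property of the cofree coalgebra. The proof uses no transfer theorem, no earlier form of Koszul duality and no derived comodule-contramodule correspondence. Curved Koszul triality follows as a corollary.
\end{abstract}

\tableofcontents

\section{Introduction}

In the form given to it by Positselski \cite{Pos}, Koszul duality describes the derived category of a differential graded algebra in two ways: as the coderived category of comodules over the bar construction, and as the contraderived category of contramodules over it. The two descriptions match under the comodule-contramodule correspondence, and the resulting triangle of equivalences is called Koszul triality.

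Modules over a curved differential graded algebra (CDG algebra) $A$ have no cohomology, so the derived category needs a substitute. Guan and Lazarev \cite{GL} test morphisms against the class $Tw(A)$ of finitely generated twisted modules. This leads to a projective model category $\Aproj$, whose homotopy category is the twisted derived category $\DII$. They prove that $\Aproj$ is Quillen equivalent to the category of comodules over the extended bar construction $\check BA$, a coalgebra that is cofree and in general not conilpotent. The contramodule side was supplied by Hoyer and Rasmussen \cite{HR}. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{thmx}[Theorem~\ref{thm:model}, Proposition~\ref{prop:identity}, Theorem~\ref{thm:equiv}]\label{thmA}
For every CDG algebra $A$ over a field, the category of CDG $A$-modules and closed morphisms has a cofibrantly generated model structure $\Ainj$ in which
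\begin{enumerate}
\item the weak equivalences are the morphisms $f$ such that $\Hom_A(T,f)$ is a quasi-isomorphism for every $T\in Tw(A)$;
\item the cofibrations are the injections, so that all objects are cofibrant;
\item the fibrations are the morphisms with the right lifting property against trivial cofibrations.
\end{enumerate}
The identity functor is a Quillen equivalence $\Aproj\rightleftarrows\Ainj$, and the homotopy category of $\Ainj$ is $\DII$. The adjunction
\[
F=\Hom^\tau(\check BA,-):\Ainj\rightleftarrows \check BA\mhyphen contra:\Hom^\tau(A,-)=G
\]
is a Quillen equivalence with the contraderived model structure.
\end{thmx}

In \cite{HR}, the model structure is transferred along $F$ by a theorem of Hess, Kedziorek, Riehl and Shipley \cite{HKRS}. Its weak equivalences are identified using the fact that finite dimensional contramodules cogenerate the contraderived category, and the comparison with $\Aproj$ passes through Becker's model structures \cite{Becker}. The Quillen equivalence is then obtained by composing two others, the Koszul duality of \cite{GL} and the comodule-contramodule correspondence of \cite{Pos}. A second route to the model structure, through DG modules over $Tw(A)$, is indicated in \cite[Remark 3.2.6]{HR}; it does not address the equivalence with contramodules.

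Our proof of Theorem~\ref{thmA} uses none of these results. Beyond the constructions that appear in the statement, the only theorem we quote is the standard recognition criterion for cofibrantly generated model categories. The Quillen equivalence is a formal consequence of two facts, neither of which mentions a derived category.
\begin{enumerate}
\item[(i)] For every CDG contramodule $P$, the counit $FGP\to P$ is surjective and its kernel is contractible (Proposition~\ref{prop:counit}).
\item[(ii)] The complexes $\Hom_A(T,M)$ are acyclic for all $T\in Tw(A)$ if and only if $FM$ is contractible (Proposition~\ref{prop:detect}).
\end{enumerate}
The argument never needs a formula for the differential or the curvature of $\check BA$, and it makes no distinction between the curved and the uncurved case.

The comodule-contramodule correspondence enters only at the very end, as one side of the triality triangle. The equivalence of Guan and Lazarev then comes out as a consequence.

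\begin{thmx}[Corollary~\ref{cor:triality}]
The functors $\check BA\otimes^\tau-$ and $\Hom^\tau(\check BA,-)$ induce triangulated equivalences from $\DII$ to $D^{co}(\check BA\mhyphen comod)$ and to $D^{ctr}(\check BA\mhyphen contra)$. These form a commutative triangle with the comodule-contramodule correspondence.
\end{thmx}

Several of the ideas have earlier sources. The closest is the proof of \cite[Theorem 3.10]{GL}, where comodule duality for augmented DG algebras is deduced from a two-term resolution over the cofree coalgebra and the fact that one functor reflects weak equivalences. We follow that plan on the contramodule side, and Section~\ref{sec:cofree} is an explicitly split version of \cite[Propositions 2.2 and 2.4]{GL}. The link between twisted modules and finite dimensional comodules is also due to \cite{GL}. The use of Zorn's lemma in (ii) is the argument behind the compact generation results of \cite[Sections 3.11 and 5.5]{Pos}, which Positselski credits to Arinkin. The cardinality argument in Section~\ref{sec:construction} is the usual one for injective model structures, as in \cite[Theorem 2.3.13]{Hovey}. What we add is the direct proof of (i) and the observation that (i) and (ii) make the other machinery unnecessary.

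\section{Preliminaries}

This section fixes notation and recalls the objects that appear in Theorem~\ref{thmA}. The material is taken from \cite{GL,Pos}.

\subsection{Notations and conventions}

Let $k$ be a field. Vector spaces are graded by an abelian group $\Gamma$ with a parity homomorphism and a distinguished odd element $1$. Elements and maps in formulas are homogeneous, $\Hom$ is the graded space of $k$-linear maps, and tensor products of maps obey the Koszul sign rule. We use the isomorphism
\begin{equation}\label{eq:curry}
\Hom(X,\Hom(Y,W))\cong\Hom(Y\otimes X,W),\qquad f\mapsto\big(y\otimes x\mapsto(-1)^{|x||y|}f(x)(y)\big).
\end{equation}

The complexes of morphisms of CDG modules, comodules and contramodules are written $\Hom_A$, $\Hom_C$ and $\Hom^C$. In the abelian categories $\Amod$, $C\mhyphen comod$ and $C\mhyphen contra$, morphisms are closed and of degree zero. An object is \emph{contractible} if its identity is null-homotopic, or equivalently if its endomorphism complex is acyclic. Every object $X$ embeds in the contractible object $\Cone(\id_X)$ and is a quotient of $\Cone(\id_X)[-1]$.

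\subsection{The twisted derived category}

Let $A=(A,d,h_A)$ be a nonzero CDG algebra. A CDG $A$-module is a graded left module with a degree one derivation whose square is multiplication by $h_A$. It belongs to $Tw(A)$ if its underlying graded module is $A\otimes U$ for a finite dimensional $U$.

\begin{definition}
A morphism $f$ in $\Amod$ is a \emph{weak equivalence} if $\Hom_A(T,f)$ is a quasi-isomorphism for all $T\in Tw(A)$. A module $M$ is \emph{weakly trivial} if $\Hom_A(T,M)$ is acyclic for all $T\in Tw(A)$.
\end{definition}

Each functor $\Hom_A(T,-)$ is exact and preserves cones and filtered colimits. Hence weakly trivial modules are closed under filtered colimits, and if two terms of a short exact sequence are weakly trivial, so is the third. A morphism is a weak equivalence exactly when its cone is weakly trivial. For an injection one may use the cokernel in place of the cone, and for a surjection the kernel.

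By \cite[Theorem 4.6]{GL}, there is a model category $\Aproj$ with these weak equivalences and with the surjections as fibrations. Its homotopy category is $\DII$.

\subsection{Comodules and contramodules}

Let $C$ be a CDG coalgebra with comultiplication $\Delta(c)=c_{(1)}\otimes c_{(2)}$, counit $\epsilon$ and curvature $h_C$. The coaction of a graded left comodule is written $\rho(n)=n_{(-1)}\otimes n_{(0)}$. A graded contramodule is a graded space $P$ with a contraaction $\alpha:\Hom(C,P)\to P$ of degree zero. For a linear map $g:C\otimes X\to P$ we abbreviate
\[
\int_c g(c\otimes x):=\alpha\big(c\mapsto(-1)^{|c||x|}g(c\otimes x)\big).
\]
In this notation the two contramodule axioms read
\begin{equation}\label{eq:axioms}
\int_c\epsilon(c)g(x)=g(x),\qquad
\int_{c}\int_b g(b\otimes c\otimes x)=\int_c g(c_{(1)}\otimes c_{(2)}\otimes x),
\end{equation}
for maps $g$ defined on $X$ and on $C\otimes C\otimes X$, respectively.

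A CDG comodule or contramodule has in addition a differential $d$ of degree one, which commutes with the structure map and whose square is the action of $h_C$. In particular, $d^2$ preserves every graded subcomodule or subcontramodule.

The graded comodule $C\otimes W$ is cofree, and hence injective: composition with $\epsilon\otimes1$ gives $\Hom_C(N,C\otimes W)\cong\Hom(N,W)$. The graded contramodule $\Hom(C,W)$, whose contraaction is given by \eqref{eq:curry} and precomposition with $\Delta$, is free, and hence projective: restriction to the elements $c\mapsto\epsilon(c)w$ gives $\Hom^C(\Hom(C,W),P)\cong\Hom(W,P)$. Precomposition with $\Delta$ also makes $\Psi=\Hom_C(C,-)$ a DG functor from CDG comodules to CDG contramodules.

The \emph{contraacyclic} CDG contramodules form the smallest triangulated subcategory of the homotopy category that is closed under products and contains the totalizations of short exact sequences.

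\begin{theorem}[{\cite[Theorem 8.2]{Pos}}]\label{thm:contra}
The category $C\mhyphen contra$ has a model structure, called contraderived, in which the weak equivalences are the morphisms with contraacyclic cone, the fibrations are the surjections, and the cofibrations are the injections with graded projective cokernel.
\end{theorem}

\subsection{The extended bar construction}

Choose a graded complement $\bar A$ of $k$ in $A$. Put $V=\bar A[1]$, and let $\iota:V\to A$ be the degree one injection with image $\bar A$. From now on, $C=\check BA$ is the extended bar construction \cite[Definition 4.2]{GL}. We need only two of its defining properties.

First, $C$ is cofree as a graded coalgebra. That is, there is a degree zero map $\pi:C\to V$ such that, for every graded coalgebra $D$, each degree zero linear map $D\to V$ equals $\pi\phi$ for a unique coalgebra morphism $\phi:D\to C$.

Second, $\tau=\iota\pi$ is a twisting cochain. By \cite[Section 6.2]{Pos}, it therefore defines DG functors
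\[
LN=A\otimes^\tau N,\qquad RM=C\otimes^\tau M,\qquad FM=\Hom^\tau(C,M),\qquad GP=\Hom^\tau(A,P),
\]
where $N$ is a CDG comodule, $M$ a CDG module and $P$ a CDG contramodule. Their underlying graded objects are the free module $A\otimes N$, the cofree comodule $C\otimes M$, the free contramodule $\Hom(C,M)$, and the module $\Hom(A,P)$ with $(af)(a')=(-1)^{|a|(|f|+|a'|)}f(a'a)$. The differentials are, in the same order,
\begin{align}
d(a\otimes n)&=da\otimes n+(-1)^{|a|}\big(a\otimes dn-a\tau(n_{(-1)})\otimes n_{(0)}\big),\notag\\
d(c\otimes m)&=dc\otimes m+(-1)^{|c|}c\otimes dm+(-1)^{|c_{(1)}|}c_{(1)}\otimes\tau(c_{(2)})m,\label{eq:dR}\\
(df)(c)&=d(f(c))-(-1)^{|f|}f(dc)+(-1)^{|f||c_{(1)}|}\tau(c_{(1)})f(c_{(2)}),\label{eq:dF}\\
(df)(a)&=d(f(a))-(-1)^{|f|}f(da)-(-1)^{|f|}\alpha\big(c\mapsto(-1)^{|c||a|}f(\tau(c)a)\big).\label{eq:dG}
\end{align}
Freeness and cofreeness give adjunction isomorphisms of complexes
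\[
\Hom_A(LN,M)\cong\Hom_C(N,RM),\qquad \Hom^C(FM,P)\cong\Hom_A(M,GP).
\]
The adjoint of a morphism $j:N\to RM$ is $a\otimes n\mapsto a\cdot(\epsilon\otimes1)j(n)$. The counit of the second adjunction is
\[
e_P:FGP\to P,\qquad e_P(f)=\alpha\big(c\mapsto f(c)(1)\big).
\]

\section{Injective Guan-Lazarev model structure}

\subsection{Construction}\label{sec:construction}

\begin{theorem}\label{thm:model}
There is a cofibrantly generated model structure $\Ainj$ on $\Amod$ with the weak equivalences defined above and with the injections as cofibrations.
\end{theorem}

We apply the recognition criterion. For a set $I$ of morphisms, $I$-cell denotes the transfinite compositions of pushouts of members of $I$, $I$-cof their retracts, and $I$-inj the morphisms with the right lifting property against $I$.

\begin{theorem}[{\cite[Theorem 2.1.19]{Hovey}}]\label{thm:recognition}
In a locally presentable category, let $\mathbf W$ be a class of morphisms that contains the identities, is closed under retracts and satisfies two-out-of-three. Let $I$ and $J$ be sets of morphisms such that
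\[
J\text{-cell}\subseteq\mathbf W\cap I\text{-cof}\subseteq J\text{-cof}\qquad\text{and}\qquad I\text{-inj}\subseteq\mathbf W\cap J\text{-inj}.
\]
Then there is a model structure with weak equivalences $\mathbf W$, generating cofibrations $I$ and generating trivial cofibrations $J$.
\end{theorem}

Fix an infinite cardinal $\kappa$ at least as large as $A$ and $\Gamma$. Call a CDG module \emph{small} if it has at most $\kappa$ elements. Any $\kappa$ elements of a CDG module lie in a small CDG submodule.

\begin{lemma}\label{lem:small}
Every nonzero weakly trivial module $M$ has a nonzero small weakly trivial submodule.
\end{lemma}

\begin{proof}
Start with a nonzero small submodule $S_0$. Given a small submodule $S_n$, there are at most $\kappa$ closed homogeneous maps $T\to S_n$, as $T$ runs through the isomorphism classes in $Tw(A)$. Choose a null-homotopy $T\to M$ for each of them, and let $S_{n+1}$ be a small submodule containing $S_n$ and the images of these homotopies. Every map from $T$ to $\bigcup_nS_n$ lands in some $S_n$, so the union is weakly trivial.
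\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $\mathcal E$ be either the class of all CDG modules or the class of weakly trivial ones. Let $I_{\mathcal E}$ be a set of representatives for the injections between small modules with cokernel in $\mathcal E$. We claim that $I_{\mathcal E}$-cell is the class of all injections with cokernel in $\mathcal E$.

One inclusion holds because $\mathcal E$ is closed under extensions and filtered colimits. For the other, let $X\subsetneq Y$ with $Y/X\in\mathcal E$. Choose a nonzero small submodule $S\subseteq Y/X$ in $\mathcal E$, using Lemma~\ref{lem:small} in the second case, and a small submodule $Y'\subseteq Y$ with image $S$. Then $X\to X+Y'$ is a pushout of $X\cap Y'\to Y'$, which lies in $I_{\mathcal E}$ up to isomorphism. Moreover $Y/(X+Y')=(Y/X)/S$ lies in $\mathcal E$. Repeat this step transfinitely, taking unions at limit ordinals. The quotients stay in $\mathcal E$ and the submodules increase strictly, so they eventually reach $Y$. This proves the claim.

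Let $I$ and $J$ be the sets obtained from the two choices of $\mathcal E$. By the claim, $I$-cof is the class of injections and $J$-cell is the class of injective weak equivalences. To apply Theorem~\ref{thm:recognition}, it remains to show that a morphism $p:X\to Y$ with the right lifting property against all injections is a weak equivalence. Lifting against $0\to Y$ shows that $p$ is surjective. Let $K=\ker p$. Lifting against $K\to\Cone(\id_K)$, with the zero map $\Cone(\id_K)\to Y$, exhibits $K$ as a retract of $\Cone(\id_K)$. So $K$ is weakly trivial.
\end{proof}

\begin{prop}\label{prop:identity}
The identity functor is a Quillen equivalence $\Aproj\rightleftarrows\Ainj$, and the homotopy category of $\Ainj$ is $\DII$.
\end{prop}

\begin{proof}
The two structures have the same weak equivalences, so it suffices to show that a cofibration $i:X\to Y$ of $\Aproj$ is injective. Since $\Cone(\id_X)\to0$ is a trivial fibration in $\Aproj$, the injection $X\to\Cone(\id_X)$ factors through $i$.
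\end{proof}

\subsection{The cofree coalgebra}\label{sec:cofree}

Differentials play no role in this section. The first lemma provides an analogue for $C$ of the concatenation of words in a tensor coalgebra.

\begin{lemma}\label{lem:concat}
There is a degree zero map $C\otimes V\otimes C\to C$, written $c\otimes v\otimes c'\mapsto[c|v|c']$, such that
\begin{align}
(\pi\otimes1)\Delta[c|v|c']&=\pi(c_{(1)})\otimes[c_{(2)}|v|c']+\epsilon(c)\,v\otimes c',\label{eq:first}\\
[c_{(1)}|\pi(c_{(2)})|c']-[c|\pi(c'_{(1)})|c'_{(2)}]&=\epsilon(c')c-\epsilon(c)c'.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Let $X$ be a graded $C$-bicomodule. A coderivation is a degree zero map $\xi:X\to C$ with
\[
\Delta\xi(x)=x_{(-1)}\otimes\xi(x_{(0)})+\xi(x_{(0)})\otimes x_{(1)}.
\]
Make $C\oplus X$ a coalgebra containing $C$, with counit zero on $X$ and comultiplication on $X$ the sum of the two coactions. Coderivations are the same as coalgebra morphisms $C\oplus X\to C$ extending $\id_C$. By cofreeness, $\xi\mapsto\pi\xi$ is therefore a bijection from coderivations to degree zero linear maps $X\to V$.

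Give $C\otimes V\otimes C$ and $C\otimes C$ the outer coactions. Define $[c|v|c']$ to be the coderivation with $\pi[c|v|c']=\epsilon(c)\epsilon(c')v$. Applying $\pi\otimes1$ to the coderivation rule gives \eqref{eq:first}.

Both sides of \eqref{eq:second} are coderivations $C\otimes C\to C$. The left side is a bicomodule morphism followed by a coderivation. For the right side, the coderivation rule is the identity
\[
\epsilon(c')\Delta c-\epsilon(c)\Delta c'=\big(\epsilon(c')\Delta c-c\otimes c'\big)+\big(c\otimes c'-\epsilon(c)\Delta c'\big).
\]
Applying $\pi$ to either side of \eqref{eq:second} gives $\epsilon(c')\pi(c)-\epsilon(c)\pi(c')$, so the two sides agree.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $U$ be a graded $C$-comodule and $P$ a graded $C$-contramodule.
\begin{enumerate}
\item The kernel of $\partial_U=(1\otimes\pi\otimes1)(\Delta\otimes1-1\otimes\rho):C\otimes U\to C\otimes V\otimes U$ is $\rho(U)$.
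\item The map $\partial^P:\Hom(V\otimes C,P)\to\Hom(C,P)$ given by
\[
(\partial^Pg)(c)=g(\pi(c_{(1)})\otimes c_{(2)})-\int_b g(\pi(b)\otimes c)
\]
is a bijection onto $\ker\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Coassociativity gives $\partial_U\rho=0$. By \eqref{eq:second}, the map $c\otimes v\otimes u\mapsto[c|v|u_{(-1)}]\otimes u_{(0)}$ sends $\partial_U(c\otimes u)$ to $c\otimes u-\epsilon(c)\rho(u)$. So $\partial_Ux=0$ implies $x=\rho((\epsilon\otimes1)x)$.

(2) We have $\alpha\partial^P=0$ by \eqref{eq:axioms}. For $w\in\Hom(C,P)$, put $(\sigma w)(v\otimes c')=\int_cw([c|v|c'])$. By \eqref{eq:axioms} and \eqref{eq:first},
\[
(\sigma\partial^Pg)(v\otimes c')=\int_c g\Big((\pi\otimes1)\Delta[c|v|c']-\pi(c_{(1)})\otimes[c_{(2)}|v|c']\Big)=g(v\otimes c').
\]
By \eqref{eq:axioms} and \eqref{eq:second},
\[
(\partial^P\sigma w)(c')=\int_cw\Big([c|\pi(c'_{(1)})|c'_{(2)}]-[c_{(1)}|\pi(c_{(2)})|c']\Big)=w(c')-\epsilon(c')\alpha(w).
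\]
Thus the restriction of $\sigma$ to $\ker\alpha$ is inverse to $\partial^P$.
\end{proof}

\subsection{Curved Koszul Triality}

\begin{theorem}\label{thm:equiv}
The adjunction $F:\Ainj\rightleftarrows C\mhyphen contra:G$ is a Quillen equivalence.
\end{theorem}

We prove statements (i) and (ii) of the introduction in turn. For (i), we show that the kernel of the counit is freely generated under $d$ by a graded subcontramodule, like the contractible modules $G^+(-)$ of \cite[Section 3.6]{Pos}.

\begin{prop}\label{prop:counit}
For every CDG contramodule $P$, the counit $e_P:FGP\to P$ is surjective with contractible kernel. In particular, it is a weak equivalence.
\end{prop}

\begin{proof}
Define $q:FGP\to\Hom(C,P)$ by $q(f)(c)=f(c)(1)$. This is a surjective morphism of graded contramodules, and $e_P=\alpha q$. So $e_P$ is surjective. Put $K=\ker e_P$ and $K_0=\ker q\subseteq K$. We claim that $qd$ maps $K_0$ bijectively onto $\ker\alpha$.

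Since $A=k\oplus\iota(V)$, the elements $f\in K_0$ correspond bijectively to the maps $g:V\otimes C\to P$, through
\[
f(c)(\iota v)=(-1)^{(|v|+1)|c|}g(v\otimes c).
\]
Evaluate \eqref{eq:dF} at $1\in A$ and expand its first term by \eqref{eq:dG}. As $f(c)(1)=0$ for all $c$ and $d(1)=0$, only the two terms involving $\tau$ survive:
\begin{align*}
(df)(c)(1)&=(-1)^{|f||c_{(1)}|+(|c_{(1)}|+1)(|f|+|c_{(2)}|)}f(c_{(2)})(\tau(c_{(1)}))-(-1)^{|f|+|c|}\alpha\big(b\mapsto f(c)(\tau(b))\big)\\
&=(-1)^{|f|}(\partial^Pg)(c).
\end{align*}
The claim now follows from Lemma~\ref{lem:exact}(2).

The bijection $\delta=qd:K_0\to\ker\alpha$ is a degree one morphism of graded contramodules. Indeed, for $w\in\Hom(C,K_0)$ we have $d\alpha(w)=\alpha(d\circ w)-(-1)^{|w|}\alpha(w\circ d)$, and the last term lies in $K_0$. Hence $s=\delta^{-1}q:K\to K_0\subseteq K$ is a contramodule endomorphism of degree $-1$.

For $x\in K_0$ we have $sx=0$ and $sdx=x$, and also $sd^2x=0$ because $d^2x\in K_0$. So $ds+sd$ is the identity on $K_0$ and on $dK_0$. These two subspaces span $K$, since $y-dsy\in K_0$ for all $y\in K$. Thus $s$ contracts $K$.

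Finally, the totalization of $K\to FGP\to P$ is contraacyclic by definition. As $K$ is contractible, the cone of $e_P$ is contraacyclic too.
\end{proof}

For (ii) we need to know that all test modules come from comodules.

\begin{lemma}\label{lem:twisted}
Up to isomorphism, the objects of $Tw(A)$ are exactly the modules $LN$ with $N$ a finite dimensional CDG comodule.
\end{lemma}

\begin{proof}
Each such $LN$ lies in $Tw(A)$. Conversely, let $T\in Tw(A)$, with underlying graded module $A\otimes U=U\oplus(\bar A\otimes U)$. Choose a homogeneous basis $(u_i)$ of $U$ and write
\[
du_i\equiv-\sum_j\iota(v_{ij})\otimes u_j\pmod U,\qquad v_{ij}\in V.
\]
Consider the matrix coalgebra with basis $e_{ij}$ of degree $|u_i|-|u_j|$ and $\Delta e_{ij}=\sum_le_{il}\otimes e_{lj}$. By cofreeness, $e_{ij}\mapsto v_{ij}$ lifts to a coalgebra morphism $e_{ij}\mapsto c_{ij}\in C$. Then $\rho(u_i)=\sum_jc_{ij}\otimes u_j$ makes $U$ a graded comodule, and $du\equiv-(\tau\otimes1)\rho(u)$ modulo $U$.

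By \eqref{eq:dR}, every element $x$ of the graded subcomodule $C\otimes U\subseteq RT$ satisfies $dx\equiv(1\otimes\iota\otimes1)\partial_Ux$ modulo $C\otimes U$. Lemma~\ref{lem:exact}(1) therefore gives
\[
N:=\{x\in C\otimes U\mid dx\in C\otimes U\}=\rho(U).
\]
The first description shows that $N$ is stable under $d$, because $d^2$ preserves $C\otimes U$. The second shows that $N$ is a graded subcomodule and that $\epsilon\otimes1$ maps it bijectively onto $U$. So $N$ is a finite dimensional CDG subcomodule of $RT$, and the morphism $LN\to T$ adjoint to its inclusion is an isomorphism.
\end{proof}

\begin{prop}\label{prop:detect}
For a CDG $A$-module $M$, the following are equivalent.
\begin{enumerate}
\item $M$ is weakly trivial.
\item $RM$ is contractible.
\item $FM$ is contractible.
\item $FM$ is contraacyclic.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)\Leftrightarrow(2)$. By Lemma~\ref{lem:twisted} and adjunction, (1) says that $\Hom_C(N,RM)$ is acyclic for all finite dimensional CDG comodules $N$. This follows from (2).

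Conversely, assume (1). By Zorn's lemma, there is a maximal pair $(X,s)$ consisting of a CDG subcomodule $X\subseteq RM$ and a null-homotopy $s$ of its inclusion. Suppose that $X\neq RM$. The quotient $RM/X$ contains a nonzero finite dimensional graded subcomodule $Z$, and $Z+dZ$ is a CDG subcomodule. Let $X'\supsetneq X$ be the preimage of $Z+dZ$. Since $RM$ is graded injective, the sequence of complexes
\[
0\to\Hom_C(X'/X,RM)\to\Hom_C(X',RM)\to\Hom_C(X,RM)\to0
\]
is exact, and its first term is acyclic by (1). Extend $s$ to an element $s'$ of the middle term. The inclusion of $X'$ minus $d(s')$ is a cocycle in the first term, so it equals $d(t)$ for some $t$ in that term. Then $(X',s'+t)$ contradicts maximality. Hence $X=RM$.

$(2)\Leftrightarrow(3)$. Composition with $\epsilon\otimes1$ is an isomorphism of graded contramodules $\Hom_C(C,RM)\to FM$, with inverse $f\mapsto(1\otimes f)\Delta$. By \eqref{eq:dR} we have $(\epsilon\otimes1)d(c\otimes m)=\epsilon(c)dm+\tau(c)m$, and comparison with \eqref{eq:dF} shows that the isomorphism is closed. Thus
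\begin{equation}\label{eq:psi}
\Psi RM\cong FM,
\end{equation}
as also noted in \cite[Section 6.5]{Pos} and \cite[Lemma 3.2.1]{HR}. The DG functor $\Psi$ now gives a morphism of complexes
\[
\End_C(RM)\to\End^C(FM).
\]
By cofreeness its source is $\Hom(C\otimes M,M)$, and by freeness its target is $\Hom(M,\Hom(C,M))$. It sends $t:C\otimes M\to M$ to the endomorphism $f\mapsto t(1\otimes f)\Delta$, whose value on the generator $c\mapsto\epsilon(c)m$ is $c\mapsto(-1)^{|c||m|}t(c\otimes m)$. So it is the inverse of the bijection \eqref{eq:curry}, and one endomorphism complex is acyclic exactly when the other is.

$(3)\Leftrightarrow(4)$. Contractible objects are contraacyclic. If $FM$ is contraacyclic, then $0\to FM$ is a trivial cofibration, since $FM$ is graded free. The fibration $\Cone(\id_{FM})[-1]\to FM$ then splits, so $FM$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
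The functor $F$ preserves cones. By Proposition~\ref{prop:detect}, a morphism $f$ is therefore a weak equivalence if and only if $Ff$ is one. Since $F$ is exact and has graded free values, it takes injections to cofibrations. So $F$ is left Quillen.

The adjoint of a morphism $f:M\to GP$ is $e_P\circ Ff$. By Proposition~\ref{prop:counit}, it is a weak equivalence if and only if $Ff$ is, and hence if and only if $f$ is. This is the defining property of a Quillen equivalence.
\end{proof}

This completes the proof of Theorem~\ref{thmA}. To state the triality, recall that $D^{co}(C\mhyphen comod)$ is equivalent to the homotopy category of graded injective CDG comodules, and that applying $\Psi$ to such comodules defines a triangulated equivalence $\mathbb R\Psi:D^{co}(C\mhyphen comod)\to D^{ctr}(C\mhyphen contra)$ \cite[Sections 4.4 and 5.2]{Pos}.

\begin{corollary}[Curved Koszul triality]\label{cor:triality}
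The following triangle consists of triangulated equivalences and commutes up to natural isomorphism.
\[
\begin{tikzcd}[row sep=small]
& & D^{co}(\check BA\mhyphen comod)\arrow[dd,"\mathbb R\Psi"]\\
\DII\arrow[urr,"R"]\arrow[drr,swap,"F"] & &\\
& & D^{ctr}(\check BA\mhyphen contra)
\end{tikzcd}
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:detect}, the DG functors $R$ and $F$ take weakly trivial modules to contractible objects, so they induce triangulated functors on $\DII$. Each $RM$ is graded injective, so \eqref{eq:psi} shows that the triangle commutes. The functor $F$ is an equivalence by Theorem~\ref{thm:equiv}, and therefore so is $R$.
\end{proof}

\end{document}
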